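\documentclass[aps,prd,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,bm}
\newcommand{\w}[1]{\bm{#1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Hor}{{\mathcal H}}
\newcommand{\Lift}{\hat{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\Cr}{{\mathcal C}}
\newcommand{\Fan}{{\mathcal F}}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\Pow}{{\mathcal P}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Haus}{{\mathfrak H}}
\newcommand{\el}{\w{\ell}}
\newcommand{\vp}{\w{\varphi}}
\newcommand{\dd}{\bm{\mathrm{d}}}
\newcommand{\Lie}[1]{\bm{\mathcal L}_{\w{#1}}\,}
\newcommand{\DS}{\w{\mathcal{D}}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Kd}{\delta^{\mu\nu\rho}_{\alpha\beta\gamma}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Damour-Navier-Stokes equation on non-smooth horizons}
\author{Claude}
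\date{Autonomous unpublished manuscript}


\begin{abstract}
The generalized Damour-Navier-Stokes identity is known for smooth hypersurfaces,
whereas the event horizon of a forming or merging black hole is not smooth. We
extend the identity to Lipschitz hypersurfaces of any causal character, in any
dimension, and evaluate it on an arbitrary horizon, with no assumption of
differentiability, genericity or late-time regularity. The stress of the horizon
fluid turns out to be a measure with exactly two parts: Damour's stress, and a
pressure of universal value $1/(4\pi)$ on the crease set. The Damour and
Raychaudhuri equations also hold separately in weak form. Each acquires one extra
term, given by the non-null identity on the spacelike planes that support the
horizon at its creases. We deduce exact balance laws for angular momentum and
area, valid through changes of topology. For a divergence-free axial vector
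transported along the generators, the crease torques cancel and the usual angular
momentum flux law holds unchanged.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Hawking and Hartle \cite{HH} found that a perturbed event horizon dissipates like
a viscous body. Damour \cite{Damour} made this exact by showing that the Einstein
equation, projected onto the horizon, has the form of a Navier-Stokes equation.
This equation underlies the membrane paradigm \cite{TPM}. Gourgoulhon \cite{G05}
extended it to hypersurfaces of any causal character foliated by spacelike
2-surfaces, and deduced a flux law for angular momentum. Later work supplied an
energy equation \cite{GJ06} and higher-dimensional versions \cite{Cao}. These
equations are now understood as constraints on a rigged hypersurface \cite{Mars},
or as the conservation law of a Brown-York or Carrollian stress tensor
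\cite{CFSS,FJ}; see Ref.~\cite{Recent} for recent developments.

All these derivations are made on a smooth hypersurface. An event horizon,
however, fails to be smooth where new generators join it, as they do in collapse
and in mergers. It then has creases, corners and caustics \cite{GR,GHR}, its
sections may change topology, and it can be non-differentiable on a dense set
\cite{CG}. At this level of generality the known results concern the area.
Chru\'sciel, Delay, Galloway and Howard \cite{CDGH} proved that it does not
decrease. Minguzzi \cite{Ming} related its growth to the integral of the
expansion and to a non-negative singular measure. The latest treatment still
allows this measure a diffuse, Cantor-like part \cite{Finsler}.

One may therefore ask whether an actual event horizon obeys Damour's equation.
There are two obstacles. First, the shear is only a measure, and its singular part
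has to be determined. Second, the equation contains the divergence of the shear,
so it must be tested against a vector field tangent to the sections. Such a field
is in general as rough as the horizon normal, and its gradient is again a measure.
The weak form thus contains a product of two measures.

We overcome both obstacles for every horizon. The main result is
Theorem~\ref{t:horizon}. Its proof lifts the horizon to the bundle of normal
covectors, where it becomes a Lipschitz manifold. One part of the lift consists of
the generators, and we show that it carries no singular curvature. The other part
consists of spacelike hyperplanes, so the non-null extension of Ref.~\cite{G05} is
needed even though the horizon is null. The lift is the normal cycle of Z\"ahle
and Fu \cite{ZF}. The argument that excludes singular curvature adapts an idea of
Ambrosio and De~Lellis, used for Hamilton-Jacobi equations by Bianchini, De~Lellis
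and Robyr \cite{SBV}; see also Ref.~\cite{MM} for distance functions.

Section~\ref{s:setup} fixes the setting and recalls the facts about horizons that
we use. The extrinsic curvature of a Lipschitz hypersurface is defined in
Sec.~\ref{s:lip} and computed for horizons in Sec.~\ref{s:hor}. The
Damour-Navier-Stokes equation is derived in Sec.~\ref{s:DNS} and applied to
angular momentum and area in Sec.~\ref{s:J}. We conclude in Sec.~\ref{s:concl}.
The Appendix connects our variables with those of Ref.~\cite{G05}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-smooth hypersurfaces} \label{s:setup}

\subsection{General set-up}

Throughout, $(\M,\w{g})$ is a smooth, oriented and time-oriented spacetime of
dimension $n+1\geq 3$ and signature $(-,+,\ldots,+)$. It obeys the Einstein
equation with source $8\pi\w{T}$ and any cosmological constant. Vectors and their
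dual 1-forms are denoted by the same symbol. The indices $i,j,k$ run from $1$ to
$n$, and $\Haus^k$ is the $k$-dimensional Hausdorff measure in a chart.

Let $\Hor\subset\M$ be closed and let $\w{u}$ be a smooth vector field near $\Hor$.
We call $\Hor$ a \emph{Lipschitz hypersurface rigged by $\w{u}$} if it is covered
by positively oriented charts $(x^0,x^i)$ in which $\w{u}=\partial_0$ and $\Hor$ is
the graph $x^0=F(x)$ of a Lipschitz function. With $F_i:=\partial_iF$, we define
almost everywhere
\be \label{e:def}
  \w{m}:=-\dd x^0+F_i\,\dd x^i,\qquad
  C:=-\tfrac12\,\w{m}\cdot\w{m},\qquad
  \w{\eta}:=\sqrt{|g|}\;\dd x^1\wedge\cdots\wedge\dd x^n .
\ee
Thus $\w{m}$ is the normal with $\w{m}\cdot\w{u}=-1$, and $\w{\eta}$ is the
contraction of the spacetime volume form with $\w{u}$. The hypersurface is
spacelike, null or timelike where $C$ is positive, zero or negative. The projector
onto $\Hor$ along $\w{u}$ is
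\be
  P^\mu{}_\alpha:=\delta^\mu_\alpha+u^\mu m_\alpha,\qquad
  \bar X^\mu:=P^\mu{}_\alpha X^\alpha .
\ee

We write $dA$ for the area element induced by $\w{g}$ on a spacelike
$(n-1)$-plane. Suppose the plane is annihilated by $\w{m}$ and by another 1-form
$\w{a}$. The spacetime volume form equals both $\pm\w{m}\wedge\w{\eta}$ and
$\pm\w{m}\wedge\w{a}\wedge dA/|\w{a}\wedge\w{m}|$. Hence, on the hyperplane
annihilated by $\w{m}$,
\be \label{e:area_el}
  \w{\eta}=\pm\frac{\w{a}\wedge dA}{|\w{a}\wedge\w{m}|},\qquad
  |\w{a}\wedge\w{m}|^2:=(\w{a}\cdot\w{m})^2-(\w{a}\cdot\w{a})(\w{m}\cdot\w{m}).
\ee

\subsection{Horizons}

As in Ref.~\cite{CDGH}, a (future) \emph{horizon} is a closed achronal topological
hypersurface $\Hor$ in which each point lies on a future-inextendible null
geodesic contained in $\Hor$, called a generator. Every black hole event horizon
is of this type. We rig $\Hor$ by any future timelike $\w{u}$ and normalize the
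tangents to generators by $\el\cdot\w{u}=-1$. The \emph{crease set} $\Cr$ is the
set of points on two or more generators. We use three known facts.

\begin{itemize}
\item[(H1)] $\Hor$ is a Lipschitz hypersurface and $F$ is semi-convex: on a small
ball, $F+c|x|^2/2$ is convex for some $c\geq0$ (Ref.~\cite{CDGH}, Theorem~2.2).

\item[(H2)] For $p=(F(x),x)$, let $\mathcal N_p$ be the set of covectors
$-\dd x^0+y_i\,\dd x^i$ with $y$ in the subdifferential $\partial F(x)$. Then
$\mathcal N_p$ is the convex hull of the tangents $\el$ to the generators through
$p$ \cite{CFGH,Ming}.

\item[(H3)] Up to a $\Haus^{n-1}$-null set, $\Cr$ is covered by countably many
submanifolds of dimension $n-1$. The points on three or more generators form a
$\Haus^{n-1}$-null set \cite{CFGH}.
\end{itemize}

By (H1), the $F_i$ have locally bounded variation. Moreover almost every $x$ is an
\emph{Alexandrov point} \cite{AA}: there is a symmetric matrix $F_{ij}(x)$ such that
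\be \label{e:Alex}
  y'_i=F_i(x)+F_{ij}(x)\,(x'-x)^j+o(|x'-x|)\qquad
  \mbox{for all } y'\in\partial F(x').
\ee
This matrix is the density of the absolutely continuous part of the Hessian. At
an Alexandrov point $\w{m}=\el$, the tangential derivative $\w{\nabla}\el$ is
defined, and $C=0$, $\dd C=0$. Any algebraic relation between $\el$ and
$\w{\nabla}\el$ can be checked there on the smooth graph of the second-order
Taylor polynomial of $F$. We call this the \emph{osculating hypersurface}.

\subsection{Sections of a horizon} \label{s:sections}

Whenever sections are needed, we take a smooth function $t$ with past-directed
timelike gradient, let $\Sp_t$ be its level sets in $\Hor$, and choose
\be \label{e:u_t}
  \w{u}=-\w{\nabla}t .
\ee
The sets $\Sp_t$ need not be manifolds. At an Alexandrov point $\Lie{\ell}t=1$.
The second null normal of $\Sp_t$ and the orthogonal projector onto $\Sp_t$ are
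\be \label{e:q}
  \w{k}=\w{u}+\tfrac12(\w{u}\cdot\w{u})\,\el,\qquad
  q^\mu{}_\alpha=\delta^\mu_\alpha+k^\mu\ell_\alpha+\ell^\mu k_\alpha .
\ee
Damour's variables are defined, for $\w{v}$ tangent to $\Sp_t$, by
\be \label{e:Damour_var}
  \w{\nabla}_{\w{v}}\el=\w{\Theta}\w{v}+\langle\w{\Omega},\w{v}\rangle\,\el,\qquad
  \w{\nabla}_{\el}\el=\kappa\,\el,\qquad
  \w{\Theta}=\w{\sigma}+\frac{\theta}{n-1}\,\w{q},
\ee
with $\w{\sigma}$ tangent to $\Sp_t$ and traceless. Since
$|\dd t\wedge\el|=1$, Eq.~(\ref{e:area_el}) and the coarea formula give
\be \label{e:coarea}
  \int_\Hor \psi\,\w{\eta}=\int dt\oint_{\Sp_t}\psi\,dA
\ee
for every integrable function $\psi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extrinsic geometry of a Lipschitz hypersurface} \label{s:lip}

In this section $\Hor$ has arbitrary causal character.

\subsection{Curvature as a distribution} \label{s:distrib}

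Suppose first that $\Hor$ is smooth. If $B^{\mu\rho}$ is antisymmetric, the vector
$j^\mu=B^{\mu\rho}m_\rho$ is tangent to $\Hor$. Its divergence with respect to
$\w{\eta}$ is
\be \label{e:Stokes}
  \mathrm{div}\,\w{j}=m_\rho\nabla_\mu B^{\mu\rho},
\ee
as one sees in a chart where $F=0$. Let $S^{\nu\rho}{}_\beta$ be a smooth tensor
field on $\M$, compactly supported and antisymmetric in $\nu\rho$. Integrating
Eq.~(\ref{e:Stokes}) with $B^{\nu\rho}=S^{\nu\rho}{}_\beta m^\beta$ shows that
$\int_\Hor S^{\nu\rho}{}_\beta\,m_\rho\nabla_\nu m^\beta\,\w{\eta}$ equals
\be \label{e:K}
  \K[\w{S}]:=-\int_\Hor m^\beta m_\rho\,\nabla_\nu S^{\nu\rho}{}_\beta\;\w{\eta}.
\ee
This expression makes sense on any Lipschitz hypersurface. We take it as the
definition of the extrinsic curvature, in the spirit of Hutchinson's definition
for varifolds \cite{Hutch}. By dominated convergence, $\K[\w{S}]$ is continuous
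when $F$ converges uniformly and its gradient converges boundedly almost
everywhere. In particular it is the limit of its values on the mollified graphs.

\subsection{Curvature as a measure}

Suppose now that the $F_i$ have locally bounded variation. The Hessian measure
splits as (Ref.~\cite{AFP}, Chap.~3)
\be \label{e:BV}
  \partial_iF_j=F_{ij}\,d^nx+\lambda\,N_iN_j\;d\Haus^{n-1}\big|_{\mathcal J}
  +F^{\rm c}_{ij}.
\ee
The jump set $\mathcal J$ is rectifiable, with Euclidean unit normal
$\w{N}=N_i\,\dd x^i$. The normal $\w{m}$ has traces $\w{m}^\pm$ on its two sides,
with $\w{N}$ pointing to the $+$ side. The symmetry of the Hessian forces
$\w{m}^+-\w{m}^-=\lambda\w{N}$. The \emph{Cantor part} $F^{\rm c}_{ij}$ is singular
with respect to $d^nx$, and vanishes on every set that is $\sigma$-finite for
$\Haus^{n-1}$.

Let $\w{S}$ be supported in one chart, and let $\Sigma^{\nu\rho\beta}$ be the
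restriction of $\sqrt{|g|}\,S^{\nu\rho\beta}$ to the graph. For smooth $F$, the
second derivatives enter $\K[\w{S}]$ through
\be \label{e:second}
  \Sigma^{i\rho j}m_\rho\,\partial_iF_j
  =-\Sigma^{i0j}\,\partial_iF_j+\Sigma^{ikj}\,\partial_i(F_kF_j),
\ee
where we used the antisymmetry in $ik$. Moving $\partial_i$ onto $\Sigma$ gives a
formula for $\K[\w{S}]$ that contains only $F$ and $F_i$. By mollification it holds
for every Lipschitz $F$. In the present case $F_j$ and $F_kF_j$ have bounded
variation and $\Sigma$ is Lipschitz, so we may move $\partial_i$ back.

The Leibniz rule for bounded functions of bounded variation (Ref.~\cite{AFP},
Example~3.97) reads
$\partial_i(F_kF_j)=F_k^*\,\partial_iF_j+F_j^*\,\partial_iF_k$. The star denotes
the approximate limit, or on $\mathcal J$ the mean of the two traces. The last term
is symmetric in $ik$ and drops out of Eq.~(\ref{e:second}). On $\mathcal J$ we may
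replace $\w{m}^*$ by $\w{m}^-$, because they differ by a multiple of $\w{N}$. Hence
\be \label{e:K_BV}
  \K[\w{S}]=\int_\Hor S^{\nu\rho}{}_\beta\,m_\rho\nabla_\nu m^\beta\,\w{\eta}
  +\int_{\mathcal J}\Sigma^{\nu\rho\beta}N_\nu m^-_\rho\,(m^+_\beta-m^-_\beta)\,
  d\Haus^{n-1}
  +\int\Sigma^{i\rho j}\,m^*_\rho\,F^{\rm c}_{ij},
\ee
where $\w{\nabla}\w{m}$ is computed from $F_{ij}$. For a general hypersurface all
three terms can be non-zero.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extrinsic geometry of a horizon} \label{s:hor}

\subsection{The lift and its fan}

Let $\mathcal B$ be the bundle of covectors $\w{m}=-\dd x^0+y_i\,\dd x^i$, that is,
of those with $\w{m}\cdot\w{u}=-1$. The \emph{lift} of a horizon is
\be
  \Lift:=\{(p,\w{m})\in\mathcal B:\ p\in\Hor,\ \w{m}\in\mathcal N_p\}
  =\Gen\cup\Fan ,
\ee
where $\Gen$ is the part with $\w{m}$ null and the \emph{fan} $\Fan$ is the rest.
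A proper convex combination of non-parallel future null vectors is timelike. By
(H2), $\Gen$ is therefore the set of tangents to generators. The fan lies over
$\Cr$ and has $C>0$.

Take an open ball $O$ on which $\tilde F:=F+c|x|^2/2$ is convex and Lipschitz, and
extend $\tilde F$ to a convex Lipschitz function on $\mathbb R^n$. By Minty's
theorem \cite{AA}, each $z\in\mathbb R^n$ determines a unique $x=\xi(z)$ with
$z-x\in\partial\tilde F(x)$. The map $\xi$ is Lipschitz, and its Jacobian matrix
$\xi'$ is symmetric and non-negative wherever it exists. On the bounded open set
$Z:=\xi^{-1}(O)$, define
\be
  \Psi(z):=(x^0,x,y)=\big(F(\xi(z)),\ \xi(z),\ z-(1+c)\,\xi(z)\big).
\ee
This is a Lipschitz parametrization of the part of $\Lift$ over $O$. Its inverse
$z=(1+c)x+y$ is Lipschitz too.

We orient $\Lift$ by $z$. This is consistent between charts. Indeed the projection
$\Lift\to\Hor$ is proper with convex fibres, so the part of $\Lift$ over a small
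ball is connected. A bi-Lipschitz change of parameters has a Jacobian of constant
sign there. The sign is positive, because both orientations agree with that of
$\Hor$ where $\det\xi'>0$. Thus $\Lift$ is an oriented Lipschitz $n$-manifold
without boundary, and Stokes' theorem gives
\be \label{e:cycle}
  \int_{\Lift}\dd\w{\beta}=0
\ee
for any smooth $(n-1)$-form $\w{\beta}$ on $\mathcal B$ supported over a compact
subset of $\M$.

\subsection{Absence of singular curvature on the generators}

The main geometric step is to show that
\be \label{e:nondeg}
  \det\xi'(z)>0\qquad\mbox{for almost every } z\in\Psi^{-1}(\Gen).
\ee

Call $z\in\Psi^{-1}(\Gen)$ \emph{interior} if its generator extends within $\Hor$
to the past of its base point $p=(F(x),x)$. In that case choose $p'$ on the
generator slightly before $p$. Near $p$, the future light cone of $p'$ is a smooth
graph. By achronality $F$ lies below this graph, and the two touch at $x$. Hence
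$\tilde F$ is differentiable at $x$, with gradient $\gamma$ say, and for some $K$
\be \label{e:twosided}
  0\leq\tilde F(x')-\tilde F(x)-\gamma\cdot(x'-x)\leq K|x'-x|^2
\ee
for $x'$ near $x$. Let $\gamma'\in\partial\tilde F(x')$ and $r=|x'-x|$. For every
unit vector $e$, convexity gives
$\tilde F(x'+re)\geq\tilde F(x')+r\,\gamma'\cdot e$. Combined with
Eq.~(\ref{e:twosided}), this yields $|\gamma'-\gamma|\leq4Kr$. Therefore
$|z'-z|\leq(1+4K)\,|\xi(z')-\xi(z)|$ for $z'$ near $z$. So at an interior point
$\xi'$ is invertible if it exists.

Suppose now that Eq.~(\ref{e:nondeg}) fails. There is then a compact set
$E\subset\Psi^{-1}(\Gen)$ of positive Lebesgue measure, none of whose points is
interior in this sense. Let $\Phi_s$ be the null geodesic flow on the submanifold
$C=0$ of $\mathcal B$, parametrized so that $\el\cdot\w{u}=-1$. Generators never
leave $\Hor$ to the future, so for small $s>0$ the set $\Phi_s\Psi(E)$ lies in
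$\Gen$ and over $O$. The compact sets
\be
  E_s:=\Psi^{-1}\Phi_s\Psi(E)\subset Z
\ee
are bi-Lipschitz images of $E$ and so have positive measure. They are pairwise
disjoint. Indeed $\Phi_s\Psi(z)=\Phi_{s'}\Psi(z')$ with $s>s'$ would give
$\Psi(z')=\Phi_{s-s'}\Psi(z)$, making $z'\in E$ interior. But $\mathbb R^n$ cannot
contain uncountably many disjoint measurable sets of positive measure. This proves
Eq.~(\ref{e:nondeg}).

Let $Z_+$ be the subset of $Z$ where $\xi'$ exists and $\det\xi'>0$. Over a crease
point the fibre of $\xi$ is a convex set with more than one element, so it does
not meet $Z_+$. Hence $\xi$ is injective on $Z_+$, and
$Z_+\subset\Psi^{-1}(\Gen)$. By Eq.~(\ref{e:nondeg}) these two sets differ by a
null set. By the area formula, $\xi(Z_+)$ has full measure in $O$, and almost every
$z\in Z_+$ is sent to an Alexandrov point. There Eq.~(\ref{e:Alex}) gives
$\dd y_i=F_{ij}\,\dd\xi^j$. Changing variables from $z$ to $x$, we obtain
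\be \label{e:gen_int}
  \int_\Gen\w{\alpha}=\int_\Hor\el^*\w{\alpha}
\ee
for every smooth $n$-form $\w{\alpha}$ on $\mathcal B$ supported over a compact set.
Here $\el^*\w{\alpha}$ is the pull-back computed with the Alexandrov derivative.
The right-hand side converges absolutely, because $\Psi^*\w{\alpha}$ is bounded.
Note that Eq.~(\ref{e:gen_int}) covers all the minors of $F_{ij}$. We shall need
those of order two as well as those of order one.

\subsection{Curvature of the crease set}

Let $\psi(x)$ be a test function on $O$, and let $\w{\varpi}_i$ be the contraction
of $\dd x^1\wedge\cdots\wedge\dd x^n$ with $\partial_i$. We apply
Eq.~(\ref{e:cycle}) to $\w{\beta}=\psi\,y_j\,\w{\varpi}_i$. Using
Eq.~(\ref{e:gen_int}), and $\det\xi'=0$ almost everywhere on the fan, we get
\be
  -\int F_j\,\partial_i\psi\,d^nx=\int\psi\,F_{ij}\,d^nx
  +\int_\Fan\psi\;\dd y_j\wedge\w{\varpi}_i .
\ee
The singular part of the Hessian is thus carried by $\Cr$. By (H3) this set is
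$\sigma$-finite for $\Haus^{n-1}$. Hence on every horizon
\be \label{e:noCantor}
  F^{\rm c}_{ij}=0 .
\ee

It remains to compute the jump term. Outside $\Cr$ the gradient of $F$ is
continuous. At a point with exactly two generators
$\el^\pm=-\dd x^0+y^\pm_i\,\dd x^i$, the rescalings $[F(x+rv)-F(x)]/r$ tend to
$\max(y^+\!\cdot v,\,y^-\!\cdot v)$ as $r\to0$. By semi-convexity their gradients
converge almost everywhere. Such a point is therefore a jump point, with
$\w{m}^\pm=\el^\pm$ and $\lambda>0$. By (H3), these points exhaust both
$\mathcal J$ and $\Cr$ up to $\Haus^{n-1}$-null sets.

The approximate tangent space of $\Cr$ is the spacelike plane orthogonal to $\el^+$
and $\el^-$. We denote its orthogonal projector by $\w{\hat q}$ and set
\be
  b:=-\el^+\cdot\el^->0 .
\ee
Since $\lambda\,\w{N}\wedge\el^-=\el^+\wedge\el^-$, Eq.~(\ref{e:area_el}) gives
$\sqrt{|g|}\,d\Haus^{n-1}=(\lambda/b)\,dA$. The vector $\el^+-\el^-$ is orthogonal
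to $\w{u}$ and has square $2b$, so $b$ is locally comparable to $\lambda^2$.
Thus $dA$ is comparable to the jump part of Eq.~(\ref{e:BV}), and $\Cr$ has locally
finite area. Equations~(\ref{e:K_BV}) and (\ref{e:noCantor}) now give the extrinsic
curvature of an arbitrary horizon:
\be \label{e:K_hor}
  \K[\w{S}]=\int_\Hor S^{\nu\rho}{}_\beta\,\ell_\rho\nabla_\nu\ell^\beta\;\w{\eta}
  +\int_\Cr S^{\nu\rho}{}_\beta\,\frac{\ell^+_\nu\ell^-_\rho}{b}\,
  (\ell^+-\ell^-)^\beta\,dA .
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Damour-Navier-Stokes equation} \label{s:DNS}

\subsection{The equation on a smooth hypersurface} \label{s:smooth}

Let a smooth hypersurface be foliated by spacelike surfaces $\Sp_t$, and let
$\w{h}$ be the tangent field normal to them with $\Lie{h}t=1$. Write
$\w{h}=\el-C\w{k}$ and $\w{m}=\el+C\w{k}$, where $\el$ and $\w{k}$ are null normals
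of $\Sp_t$ with $\el\cdot\w{k}=-1$. Gourgoulhon's equation \cite{G05} is
\be \label{e:G05}
  \Lie{h}\w{\Omega}+\theta^{(\w{h})}\w{\Omega}
  =\DS\big(\kappa+\theta^{(\w{m})}\big)-\DS\cdot\w{\Theta}^{(\w{m})}
  -\theta^{(\w{k})}\DS C+8\pi\,\w{T}(\w{m},\cdot),
\ee
as an equality of 1-forms on $\Sp_t$. Here $\DS$ is the connection of $\Sp_t$,
$\w{\Theta}^{(\w{v})}$ is its deformation tensor along a normal $\w{v}$, and
$\theta^{(\w{v})}$ is the trace of this tensor. The 1-form $\w{\Omega}$ is the
restriction of $-\w{k}\cdot\w{\nabla}\el$ to $\Sp_t$, and
$\kappa=-\w{k}\cdot\w{\nabla}_{\w{h}}\el$. The fluid has momentum density
$-\w{\Omega}/(8\pi)$ and pressure $\kappa/(8\pi)$. Damour's equation is the case
$C=0$.

\subsection{Conservation form}

We first rewrite Eq.~(\ref{e:G05}) without reference to a foliation. On a smooth
rigged hypersurface define, for tangent $\w{Y}$,
\be
  \w{W}\w{Y}:=\overline{\w{\nabla}_{\w{Y}}\w{m}},\qquad
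  \w{\tau}:=\w{W}-(\tr\w{W})\,\w{1}.
\ee
Up to normalization, $\w{\tau}$ is the stress tensor of Refs.~\cite{CFSS,FJ}. The
generalized Kronecker symbol obeys
\be \label{e:delta}
  \Kd\,m_\rho u^\gamma=P^\mu{}_\beta P^\nu{}_\alpha-P^\mu{}_\alpha P^\nu{}_\beta ,
\ee
since the vectors in the slots $\alpha$ and $\beta$ can be projected along $\w{u}$
without changing the determinant. For a vector field $\w{X}$, not necessarily
tangent to $\Hor$, it follows that
\be \label{e:current}
  (\w{\tau}\bar{\w{X}})^\mu=m_\rho\,\Kd\,X^\alpha u^\gamma\,\nabla_\nu m^\beta .
\ee
We take the divergence with Eq.~(\ref{e:Stokes}). By Eq.~(\ref{e:delta}) and the
Ricci identity, the term with two derivatives of $\w{m}$ is
\be
  -\bar X^\mu P^\nu{}_\beta\,R^\beta{}_{\sigma\mu\nu}m^\sigma
  =R_{\sigma\mu}m^\sigma\bar X^\mu=8\pi\,\w{T}(\w{m},\bar{\w{X}}).
\ee
We used $m_\beta R^\beta{}_{\sigma\mu\nu}m^\sigma=0$, then the Einstein equation
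with $\w{m}\cdot\bar{\w{X}}=0$. Therefore
\be \label{e:master}
  \mathrm{div}\,(\w{\tau}\bar{\w{X}})=\Pow_{\w{X}}+8\pi\,\w{T}(\w{m},\bar{\w{X}}),
\ee
where
\be \label{e:power}
  \Pow_{\w{X}}:=(S_{\w{X}})^{\nu\rho}{}_\beta\,m_\rho\nabla_\nu m^\beta,\qquad
  (S_{\w{X}})^{\nu\rho}{}_\beta:=\Kd\,\nabla_\mu(X^\alpha u^\gamma).
\ee
Only tangential derivatives appear in $\Pow_{\w{X}}$. The Appendix shows that for
$\w{u}=\w{k}$ and $\w{X}$ tangent to the leaves, Eq.~(\ref{e:master}) is exactly
Eq.~(\ref{e:G05}) contracted with $\w{X}$. The remaining component is the energy
equation, which for $C=0$ is the Raychaudhuri equation.

\subsection{Extension to Lipschitz hypersurfaces}

If $\w{X}$ is a smooth field on spacetime, $\Pow_{\w{X}}$ is linear in
$\w{\nabla}\w{m}$, and its integral is $\K[\w{S}_{\w{X}}]$. Given a Lipschitz
hypersurface, we reduce to one chart by a partition of unity and integrate
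Eq.~(\ref{e:master}) over the mollified graphs. Section~\ref{s:distrib} allows us
to pass to the limit, and we obtain the following.

\begin{theorem} \label{t:lip}
Let $\Hor$ be a rigged Lipschitz hypersurface of arbitrary, possibly changing,
causal character. For every smooth compactly supported vector field $\w{X}$ on $\M$,
\be \label{e:weak}
  \K[\w{S}_{\w{X}}]+8\pi\int_\Hor\w{T}(\w{m},\bar{\w{X}})\,\w{\eta}=0 .
\ee
If the normal has locally bounded variation, the first term is given by
Eq.~(\ref{e:K_BV}).
\end{theorem}

This applies, for instance, to trapping horizons with kinks and to all achronal
boundaries.

\subsection{Application to horizons}

On a horizon we insert Eq.~(\ref{e:K_hor}) into Eq.~(\ref{e:weak}). To simplify the
crease term, let $\w{v}$ and $\w{w}$ span the normal plane of a spacelike
$(n-1)$-plane with projector $\w{q}$, and let $\w{e}$ be a normal vector. Expanding
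the determinant gives
\be \label{e:alg}
  \Kd\,v_\nu w_\rho e^\beta=q^\mu{}_\alpha f_\gamma-q^\mu{}_\gamma f_\alpha,\qquad
  \w{f}:=(\w{v}\cdot\w{e})\,\w{w}-(\w{w}\cdot\w{e})\,\w{v}.
\ee
For $\w{v}=\el^+$, $\w{w}=\el^-$ and $\w{e}=\el^+-\el^-$, one has
$\w{f}=b\,(\el^++\el^-)$. The factor $b$ cancels, and Eq.~(\ref{e:weak}) becomes
\be \label{e:hor_cons}
  \int_\Hor\left[\Pow_{\w{X}}+8\pi\,\w{T}(\el,\bar{\w{X}})\right]\w{\eta}
  +\int_\Cr\left(\rho^+_{\w{X}}+\rho^-_{\w{X}}\right)dA=0,
\ee
with
\be \label{e:rho_pm}
  \rho^\pm_{\w{X}}:=\ell^\pm_\gamma\,\hat q^\mu{}_\alpha\,
  \nabla_\mu\left(X^\alpha u^\gamma-u^\alpha X^\gamma\right).
\ee

The stress is the coefficient of $\w{\nabla}\w{X}/(8\pi)$ in
Eq.~(\ref{e:hor_cons}). It is the measure
\be \label{e:stress}
  \w{X}\longmapsto\frac{1}{8\pi}\,\w{\tau}\bar{\w{X}}\;\w{\eta}
  -\frac{1}{8\pi}\,\w{\hat q}\left(\bar{\w{X}}^++\bar{\w{X}}^-\right)dA\big|_\Cr ,
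\ee
where $\bar{\w{X}}^\pm=\w{X}+(\el^\pm\cdot\w{X})\,\w{u}$. The first part contains
Damour's pressure and viscous stresses. On vectors tangent to $\Cr$, the second
part is $-1/(4\pi)$ times the identity. The crease set thus carries an isotropic
pressure $1/(4\pi)$, whatever its opening angle. By Sec.~\ref{s:distrib}, the
measure (\ref{e:stress}) is the distributional limit of the stresses of the
smoothed horizons.

Equation~(\ref{e:hor_cons}) mixes the Damour and Raychaudhuri equations, because
$\bar{\w{X}}$ has a component along $\el$. To separate them we must let $\w{X}$
depend on the normal. A \emph{test field} will be a smooth map that assigns to
$(p,\w{m})\in\mathcal B$ a vector $\w{X}(p,\w{m})$ at $p$, and vanishes for $p$
outside a compact set. On a hypersurface it defines the field $\w{X}(p,\w{m}(p))$.
The quantity $\Pow_{\w{X}}$ is then quadratic in the curvature, and
Theorem~\ref{t:lip} no longer applies.

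Consider instead the smooth $(n-1)$-form on $\mathcal B$
\be \label{e:Pi}
  \w{\Pi}_{\w{X}}:=\frac{1}{(n-2)!}\,
  \epsilon_{\gamma\beta\alpha\delta_1\ldots\delta_{n-2}}\,u^\gamma X^\alpha
  \left(\dd m^\beta+\Gamma^\beta{}_{\nu\sigma}m^\sigma\,\dd x^\nu\right)
  \wedge\dd x^{\delta_1}\wedge\cdots\wedge\dd x^{\delta_{n-2}},
\ee
where $\w{\epsilon}$ is the spacetime volume form. By Eq.~(\ref{e:current}), its
pull-back by the normal of a smooth hypersurface is the contraction of $\w{\eta}$
with $\w{\tau}\bar{\w{X}}$. Equation~(\ref{e:master}) then says that the pull-back
of $\dd\w{\Pi}_{\w{X}}$ is
$[\Pow_{\w{X}}+8\pi\,\w{T}(\w{m},\bar{\w{X}})]\,\w{\eta}$. Both sides involve at
most second derivatives of $F$. Using the osculating hypersurface, we see that the
equality holds at each Alexandrov point of a horizon. Equations~(\ref{e:cycle}) and
(\ref{e:gen_int}) now give Eq.~(\ref{e:main}) below, and comparison with
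Eq.~(\ref{e:hor_cons}) gives the last statement.

\begin{theorem} \label{t:horizon}
Let $\Hor$ be any horizon, rigged by a future timelike field. For every test field
$\w{X}$, the function $\Pow_{\w{X}}$ is integrable on $\Hor$, and
\be \label{e:main}
  \int_\Hor\left[\Pow_{\w{X}}+8\pi\,\w{T}(\el,\bar{\w{X}})\right]\w{\eta}
  +\int_\Fan\dd\w{\Pi}_{\w{X}}=0 .
\ee
If $\w{X}$ does not depend on the normal, the fan integral equals
$\int_\Cr(\rho^+_{\w{X}}+\rho^-_{\w{X}})\,dA$.
\end{theorem}

The fan integral always converges, since its integrand is bounded in the parameter
$z$. By Eq.~(\ref{e:main}) it depends only on the values of $\w{X}$ at null
covectors. It is nevertheless evaluated where $C>0$, with the same form that
expresses Eq.~(\ref{e:master}) on spacelike hypersurfaces.

\subsection{The Damour and Raychaudhuri equations separately}

Choose $\w{u}$ as in Eq.~(\ref{e:u_t}), and let $\vp$ be a test field tangent to the
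sections $\Sp_t$. Such fields exist in abundance. For any compactly supported
vector field $\w{Y}$, the projection $\w{q}\w{Y}$ given by Eq.~(\ref{e:q}) is
polynomial in $\el$, and replacing $\el$ by $\w{m}$ turns it into a test field. It
stays smooth where the topology of $\Sp_t$ changes. Inserting
Eq.~(\ref{e:P_null}) of the Appendix into Eq.~(\ref{e:main}) gives
\be \label{e:DNS}
  \int dt\oint_{\Sp_t}\left[\langle\w{\Omega},\Lie{\ell}\vp\rangle
  +\w{\sigma}:\DS\vp-\Big(\kappa+\frac{n-2}{n-1}\,\theta\Big)\DS\cdot\vp
  +8\pi\,\w{T}(\el,\vp)\right]dA=-\int_\Fan\dd\w{\Pi}_{\vp},
\ee
where the colon denotes full contraction. This is the Damour-Navier-Stokes equation
on an arbitrary horizon. If $\Hor$ is smooth the fan is empty, and an integration
by parts returns Eq.~(\ref{e:G05}) with $C=0$.

Similarly, let $\psi$ be a test function on $\M$. The choice $\w{X}=\psi\,\w{m}$
and Eq.~(\ref{e:P_Ray}) give the Raychaudhuri equation,
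\be \label{e:Ray}
  \int dt\oint_{\Sp_t}\Big\{-\theta\,\Lie{\ell}\psi+\psi\left[\w{\Theta}:\w{\Theta}
  -\theta^2-\kappa\theta+8\pi\,\w{T}(\el,\el)\right]\Big\}\,dA
  =-\int_\Fan\dd\w{\Pi}_{\psi\w{m}} .
\ee
In particular $\w{\Theta}:\w{\Theta}-\theta^2$ is locally integrable. Its two terms
need not be: the integral of each diverges at the axis of the horizon
$t=\sqrt{(x^1)^2+(x^2)^2}$ in Minkowski spacetime.

The form $\dd\w{\Pi}_{\w{X}}$ has at least $n-2$ factors $\dd x^\mu$. If its
restriction to the fan is non-zero on a set of positive measure, Fubini's theorem
and the area formula give $\Haus^{n-2}(\Cr)>0$. So Eqs.~(\ref{e:DNS}) and
(\ref{e:Ray}) hold with no extra term when $\Haus^{n-2}(\Cr)=0$, as at the vertex of
a light cone in four dimensions. For Eq.~(\ref{e:hor_cons}) it is enough that
$\Haus^{n-1}(\Cr)=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
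\section{Angular momentum and area} \label{s:J}

We keep the setting of Sec.~\ref{s:sections}. We assume that, in the range of times
considered, the part of $\Hor$ over each compact time interval is compact. The
parts of $\Hor$ and $\Cr$ with $t_1<t<t_2$ are denoted by $\Delta\Hor$ and
$\Delta\Cr$.

\subsection{Generalized angular momentum}

A creased horizon may admit no useful smooth tangent field. We therefore associate
a charge with every smooth vector field $\w{X}$ on spacetime:
\be \label{e:J}
  J(\w{X},t):=-\frac{1}{8\pi}\oint_{\Sp_t}\rho_{\w{X}}\,dA,\qquad
  \rho_{\w{X}}:=\ell_\gamma\,q^\mu{}_\alpha\,
  \nabla_\mu\left(X^\alpha u^\gamma-u^\alpha X^\gamma\right).
\ee
The integrand is bounded, so $J$ is defined for almost every $t$. If $\w{X}=\vp$ is
tangent to the sections, then
\be
  \rho_{\vp}=\el\cdot\w{\nabla}_{\vp}\w{u}-\DS\cdot\vp
  =\langle\w{\Omega},\vp\rangle-\DS\cdot\vp .
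\ee
For divergence-free $\vp$, the charge is thus the angular momentum used in
Ref.~\cite{G05}.

\subsection{Angular momentum flux law}

Apply Eq.~(\ref{e:weak}) to $\psi(t)\,\w{X}$, with $\psi$ compactly supported. We
have $\w{S}_{\psi\w{X}}=\psi\,\w{S}_{\w{X}}+\w{S}'$, where
$S'^{\nu\rho}{}_\beta=\Kd\,\nabla_\mu\psi\,X^\alpha u^\gamma$. We compute
$\K[\w{S}']$ from the definition (\ref{e:K}). The Hessian of $\psi$ drops out by
symmetry. Equation~(\ref{e:alg}) with $\w{v}=\dd t$ and $\w{w}=\w{e}=\el$ then gives
\be
  \K[\w{S}']=\int_\Hor\frac{d\psi}{dt}\,\rho_{\w{X}}\,\w{\eta}
  =-8\pi\int\frac{d\psi}{dt}\,J(\w{X},t)\,dt .
\ee
We compute $\K[\psi\,\w{S}_{\w{X}}]$ from Eq.~(\ref{e:K_hor}). This identifies the
distributional derivative of $J$ as a measure. For almost all $t_1<t_2$,
\be \label{e:flux}
  J(\w{X},t_2)-J(\w{X},t_1)=-\int_{\Delta\Hor}\w{T}(\el,\bar{\w{X}})\,\w{\eta}
  -\frac{1}{8\pi}\int_{\Delta\Hor}\Pow_{\w{X}}\,\w{\eta}
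  -\frac{1}{8\pi}\int_{\Delta\Cr}\left(\rho^+_{\w{X}}+\rho^-_{\w{X}}\right)dA .
\ee
Comparing Eqs.~(\ref{e:rho_pm}) and (\ref{e:J}), we see that the last term is the
charge brought in by the two families of generators that enter at the crease. The
charge can jump only when a piece of $\Cr$ of positive area lies in a single slice.
A change of topology does not by itself produce a jump.

Now let $\vp$ be a smooth field whose flow preserves $t$ and $\Hor$. The tangent
cone of $\Hor$ is a wedge precisely at the points with two generators, and the flow
transports this wedge. So $\el^\pm$ and $\w{\hat q}$ are smooth along each orbit
through such a point, and $\w{\hat q}\vp=\vp$. Equation~(\ref{e:rho_pm}) becomes
\be
  \rho^\pm_{\vp}=-\hat q^\mu{}_\alpha\nabla_\mu\varphi^\alpha
  +\el^\pm\cdot\left(\w{\nabla}_{\vp}\w{u}-\w{\nabla}_{\w{\hat q}\w{u}}\vp\right).
\ee
The flow preserves the edge of the wedge, so $\Lie{\varphi}(\w{\hat q}\w{u})$ is
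orthogonal to $\el^\pm$. The last term therefore equals
$\el^\pm\cdot\w{\nabla}_{\vp}(\w{u}-\w{\hat q}\w{u})$. Using
$\w{u}-\w{\hat q}\w{u}=(\el^++\el^-)/b$ and
$(\el^++\el^-)\cdot(\el^++\el^-)=-2b$, we find
\be \label{e:torque}
  \rho^+_{\vp}+\rho^-_{\vp}=\Lie{\varphi}\ln b
  -2\,\hat q^\mu{}_\alpha\nabla_\mu\varphi^\alpha .
\ee
The function $\ln b$ is the boost angle that appears at null joints in the
gravitational action \cite{Joints}.

Finally we impose the two conditions of Ref.~\cite{G05}. The first is
$\DS\cdot\vp=0$ almost everywhere. The second is that $\vp$ be transported along
$\Hor$, which we state as follows: its flow maps generators to generators. Then
$\Lie{\ell}\vp=0$ at Alexandrov points, and Eq.~(\ref{e:P_null}) gives
$\Pow_{\vp}=\frac12\,\w{\sigma}:\Lie{\varphi}\w{q}$.

All spacelike $(n-1)$-planes orthogonal to $\el^+$ are isometric under projection
along $\el^+$. Since the flow transports $\el^+$ and its orthogonal hyperplane, it
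dilates their area elements at the same rate. For the tangent plane of $\Cr$ this
rate is $\hat q^\mu{}_\alpha\nabla_\mu\varphi^\alpha$. For the plane in the slice it
is a limit of values of $\DS\cdot\vp$, and so it is zero. Hence the last term of
Eq.~(\ref{e:torque}) vanishes, and the flow preserves the finite measure $dA$ on
$\Delta\Cr$.

The function $\ln b$ may be unbounded, but $\Lie{\varphi}\ln b$ is bounded by
Eq.~(\ref{e:rho_pm}). Put $\chi_L(s):=L\tanh(s/L)$. The integral of
$\chi_L(\ln b)$ over $\Delta\Cr$ is invariant under the flow, so
\be
  \int_{\Delta\Cr}\chi_L'(\ln b)\;\Lie{\varphi}\ln b\;dA=0 .
\ee
Letting $L\to\infty$, dominated convergence shows that the total crease torque is
zero. We have proved the following.

\begin{theorem} \label{t:J}
Under the compactness assumption of this section, Eq.~(\ref{e:flux}) holds on any
horizon, for every smooth $\w{X}$ and almost all $t_1<t_2$. If the flow of a smooth
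field $\vp$ preserves $t$ and $\Hor$ and maps generators to generators, and if
$\DS\cdot\vp=0$ almost everywhere, then for almost all $t_1<t_2$
\be \label{e:flux_axial}
  J(\vp,t_2)-J(\vp,t_1)=-\int_{t_1}^{t_2}dt\oint_{\Sp_t}
  \left[\w{T}(\el,\vp)+\frac{1}{16\pi}\,\w{\sigma}:\Lie{\varphi}\w{q}\right]dA .
\ee
\end{theorem}

\subsection{Area law}

Take $S^{\nu\rho}{}_\beta=\psi(t)\,(u^\nu\delta^\rho_\beta-u^\rho\delta^\nu_\beta)$.
Since $\el\cdot\w{\nabla}_{\el}\w{u}=\kappa$, the definition (\ref{e:K}) gives
$\K[\w{S}]=\int_\Hor(\kappa\psi-d\psi/dt)\,\w{\eta}$. On the other hand,
Eq.~(\ref{e:K_hor}) gives
$\K[\w{S}]=\int_\Hor(\theta+\kappa)\,\psi\,\w{\eta}+2\int_\Cr\psi\,dA$. Equating
the two, we find for almost all $t_1<t_2$
\be \label{e:area}
  \mathrm{Area}(\Sp_{t_2})-\mathrm{Area}(\Sp_{t_1})
  =\int_{t_1}^{t_2}dt\oint_{\Sp_t}\theta\,dA+2\,\mathrm{Area}(\Delta\Cr).
\ee

\subsection{An example}

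The extra terms cannot be omitted. In four-dimensional Minkowski spacetime,
consider the horizon
\be
  t=\max\big(|\w{x}-\w{a}|,\,|\w{x}+\w{a}|\big),\qquad |\w{a}|=a>0 .
\ee
For $t>a$ its section is a lens bounded by two spherical caps, of total area
$4\pi t(t-a)$. On the caps $\theta=2/t$, while $\w{\sigma}$, $\w{\Omega}$ and
$\kappa$ vanish. The area grows at the rate $8\pi t-4\pi a$, of which the expansion
accounts for $8\pi(t-a)$. The crease is a hyperboloid whose area up to time $t$ is
$2\pi a(t-a)$. It supplies the missing $4\pi a$, in agreement with
Eq.~(\ref{e:area}).

Next take $\vp=\psi(t)\,\w{q}\w{x}$, with $\psi$ supported in $t>a$. The divergence
theorem on each cap gives $\oint\DS\cdot\vp\,dA=4\pi a\,\psi\,(t^2-a^2)/t$. The
left-hand side of Eq.~(\ref{e:DNS}) is then
\be
  -4\pi a\int\psi(t)\left(1-\frac{a^2}{t^2}\right)dt ,
\ee
which is non-zero in general. Thus Damour's equation holds pointwise on both caps,
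but its weak form is false without the fan term.

\subsection{Relation to previous balance laws}

Equation~(\ref{e:flux_axial}) is the time integral of the flux law of
Ref.~\cite{TPM}, which is also the null case of the law of Ref.~\cite{G05}. Those
derivations require a smooth horizon. Theorem~\ref{t:J} removes this hypothesis,
and Eq.~(\ref{e:flux}) removes the conditions on the vector field as well.

For a piecewise smooth horizon the factor $2$ in Eq.~(\ref{e:area}) is expected,
since each element of the crease is the initial section of two sheets. Crease areas
in mergers are computed in Ref.~\cite{GHR}. For a general horizon,
Eq.~(\ref{e:area}) identifies the singular measure in Minguzzi's area theorem
\cite{Ming} as twice the crease area. Under the hypotheses of Ref.~\cite{CDGH} one
has $\theta\geq0$ almost everywhere, for example when the generators are future
complete and the null energy condition holds. The area then grows by at least
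$2\,\mathrm{Area}(\Delta\Cr)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion} \label{s:concl}

In conservation form, the generalized Damour-Navier-Stokes identity requires neither
a foliation nor a differentiable hypersurface. On an arbitrary horizon, all its
singular terms come from the crease set. They describe an interface of pressure
$1/(4\pi)$, through which new generators bring in area and angular momentum. The
Damour and Raychaudhuri equations also hold separately, provided the non-null
identity is integrated over the fan. The fluid description of a black hole
therefore extends to its formation and to mergers.

Two limits of these results should be noted. The spacetime metric has been assumed
smooth. Also, for test fields that depend on the normal, we have not reduced the
fan term to an integral against the crease area. It contains the singular part of
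the Gauss curvature of the sections, which can concentrate at corners.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Link with the foliated description}

\subsection{Basic relation}

The quantity $\Pow_{\w{X}}$ depends on $\w{X}$ only through $\w{X}\wedge\w{u}$, so we
may take $\w{X}=\vp$ tangent to the smooth hypersurface $\Hor$. For tangent $\w{Y}$,
set $\w{V}\w{Y}:=\overline{\w{\nabla}_{\w{Y}}\vp}$,
$\w{U}\w{Y}:=\overline{\w{\nabla}_{\w{Y}}\w{u}}$ and
$\langle\w{\omega},\w{Y}\rangle:=-\w{u}\cdot\w{\nabla}_{\w{Y}}\w{m}$. Then
\be
  \w{\nabla}_{\w{Y}}\w{m}=\w{W}\w{Y}+\langle\dd C,\w{Y}\rangle\,\w{u},\qquad
  \w{\nabla}_{\w{Y}}\w{u}=\w{U}\w{Y}-\langle\w{\omega},\w{Y}\rangle\,\w{u}.
\ee
In Eq.~(\ref{e:power}), only the terms with exactly one factor $\w{u}$ among the
slots $\alpha,\beta,\gamma$ survive. Equation~(\ref{e:delta}) evaluates them:
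\be \label{e:P_gen}
  \Pow_{\vp}=\tr(\w{\tau}\w{V})-\langle\w{\omega},\w{\tau}\vp\rangle
  +\langle\dd C,\,\w{U}\vp-(\tr\w{U})\,\vp\rangle .
\ee

\subsection{Gourgoulhon's equation}

In the setting of Sec.~\ref{s:smooth}, take $\w{u}=\w{k}$, extended arbitrarily off
$\Hor$. Then $\w{\eta}=\pm\dd t\wedge dA$. The 1-form $\w{\omega}$ restricts to
$\w{\Omega}$ on the leaves, and $\langle\w{\omega},\w{h}\rangle=\kappa$. For $\w{v}$
tangent to the leaves,
\begin{align}
  \w{\nabla}_{\w{v}}\w{m}&=\w{\Theta}^{(\w{m})}\w{v}
    +\langle\w{\Omega},\w{v}\rangle\,\w{h}+(\w{v}\cdot\DS C)\,\w{k},\\
  \w{\nabla}_{\w{v}}\w{h}&=\w{\Theta}^{(\w{h})}\w{v}
    +\langle\w{\Omega},\w{v}\rangle\,\w{m}-(\w{v}\cdot\DS C)\,\w{k}.
\end{align}
We also have $\bar{\w{m}}=\w{h}$ and $\bar{\w{k}}=0$. Since $[\w{h},\w{v}]$ is
tangent to the leaves,
$\w{v}\cdot\w{\nabla}_{\w{h}}\w{m}=-\w{m}\cdot\w{\nabla}_{\w{v}}\w{h}$. For $\vp$
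tangent to the leaves, these relations give
\begin{align}
  \w{\tau}\w{v}&=\w{\Theta}^{(\w{m})}\w{v}-(\theta^{(\w{m})}+\kappa)\,\w{v}
    +\langle\w{\Omega},\w{v}\rangle\,\w{h}, &
  \w{\tau}\w{h}&=2C\w{\Omega}-\DS C-\theta^{(\w{m})}\w{h}, \label{e:tau_comp}\\
  \w{V}\w{v}&=\DS_{\w{v}}\vp+\w{\Theta}^{(\w{k})}(\w{v},\vp)\,\w{h}, &
  \w{V}\w{h}&=\Lie{h}\vp+\w{\Theta}^{(\w{h})}\vp
    +\langle\w{\Omega},\vp\rangle\,\w{h}.
\end{align}
Moreover $\w{U}\w{v}=\w{\Theta}^{(\w{k})}\w{v}$ and $\tr\w{U}=\theta^{(\w{k})}$.
Using $\w{\Theta}^{(\w{h})}+2C\w{\Theta}^{(\w{k})}=\w{\Theta}^{(\w{m})}$, the three
terms of Eq.~(\ref{e:P_gen}) are
\begin{align}
  \tr(\w{\tau}\w{V})={}&\langle\w{\Omega},\Lie{h}\vp\rangle
    +\w{\Theta}^{(\w{m})}:\DS\vp-(\theta^{(\w{m})}+\kappa)\,\DS\cdot\vp\nonumber\\
   &+\w{\Theta}^{(\w{m})}(\w{\Omega},\vp)
    -\theta^{(\w{m})}\langle\w{\Omega},\vp\rangle
    -\w{\Theta}^{(\w{k})}(\DS C,\vp),\\
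  -\langle\w{\omega},\w{\tau}\vp\rangle={}&-\w{\Theta}^{(\w{m})}(\w{\Omega},\vp)
    +\theta^{(\w{m})}\langle\w{\Omega},\vp\rangle,\\
  \langle\dd C,\,\w{U}\vp-(\tr\w{U})\,\vp\rangle={}&
    \w{\Theta}^{(\w{k})}(\DS C,\vp)-\theta^{(\w{k})}\,\vp\cdot\DS C .
\end{align}
Their sum is
\be \label{e:P_fol}
  \Pow_{\vp}=\langle\w{\Omega},\Lie{h}\vp\rangle+\w{\Theta}^{(\w{m})}:\DS\vp
  -(\theta^{(\w{m})}+\kappa)\,\DS\cdot\vp-\theta^{(\w{k})}\,\vp\cdot\DS C .
\ee
On the other hand, Eq.~(\ref{e:tau_comp}) gives
\be
  \mathrm{div}\,(\w{\tau}\vp)=\big(\Lie{h}+\theta^{(\w{h})}\big)
  \langle\w{\Omega},\vp\rangle
  +\DS\cdot\left[\w{\Theta}^{(\w{m})}\vp-(\theta^{(\w{m})}+\kappa)\,\vp\right].
\ee
The derivatives of $\vp$ cancel in Eq.~(\ref{e:master}), and Eq.~(\ref{e:G05})
remains.

\subsection{Alexandrov points of a horizon}

Let $\w{u}=-\w{\nabla}t$ and work on the osculating hypersurface at an Alexandrov
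point. Near this point the level sets of $t$ foliate it by spacelike leaves, and $C$
vanishes to second order. The normals defined by the riggings $\w{u}$ and $\w{k}$
differ by a factor $1+O(C)$, so they agree to first order. Likewise, a field
tangent to the sections of the horizon agrees to first order with one tangent to
these leaves.

At the point itself, the last term of Eq.~(\ref{e:P_gen}) vanishes and
$\w{W}=\w{\nabla}\w{m}$. Let
$\w{\chi}(\w{Y},\w{Y}'):=\w{Y}'\cdot\w{\nabla}_{\w{Y}}\w{m}$, which is symmetric on
tangent vectors. Adding a tangent vector $\w{Y}$ to the rigging changes the first
two terms of Eq.~(\ref{e:P_gen}) by
$\w{\chi}(\w{\tau}\vp,\w{Y})-\w{\chi}(\w{\tau}\w{Y},\vp)$. This is zero, because
$\w{\chi}(\w{W}\vp,\w{Y})=\w{W}\vp\cdot\w{W}\w{Y}$. We may therefore use
Eq.~(\ref{e:P_fol}), which gives
\be \label{e:P_null}
  \Pow_{\vp}=\langle\w{\Omega},\Lie{\ell}\vp\rangle+\w{\Theta}:\DS\vp
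  -(\theta+\kappa)\,\DS\cdot\vp .
\ee

For $\w{X}=\psi\,\w{m}$ we have $\w{V}=\psi\,\w{W}+\el\otimes\dd\psi$ and
$\w{\tau}\el=-\theta\,\el$. Equation~(\ref{e:Damour_var}) gives
$\tr(\w{\tau}\w{W})=\w{\Theta}:\w{\Theta}+\kappa^2-(\theta+\kappa)^2$. Hence
Eq.~(\ref{e:P_gen}) becomes
\be \label{e:P_Ray}
  \Pow_{\psi\w{m}}=-\theta\,\Lie{\ell}\psi
  +\psi\left(\w{\Theta}:\w{\Theta}-\theta^2-\kappa\theta\right).
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
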